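\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\val}{val}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\title[Rigidity of global Koopman eigenfunctions]{Structure and rigidity of global Koopman eigenfunctions for general attractors}
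\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $C^\infty$ generalized Koopman eigenfunctions of a smooth flow on the basin of a compact attractor. The attractor is assumed only to attract exponentially and to be the support of an ergodic measure, so it may be fractal or chaotic.
Our first main result is that these eigenfunctions always have an algebraic structure. Multiplicities are finite, algebraic and functional independence give the same count, and in dimension $n$ there are at most $n$ rationally independent eigenvalues. Each dimension of the attractor that is not accounted for by a frequency costs one independent eigenfunction.
Our second main result is a rigidity theorem. If the eigenfunctions provide local coordinates at a single point of the basin, then finitely many of them embed the whole basin in a linear system. This happens exactly when the flow is, up to a finite cover, the product of a linear flow on a torus with a hyperbolic sink.
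As applications, we show that Lorenz attractors, H\'enon attractors, and generic hyperbolic strange attractors carry no nonconstant smooth eigenfunction, and that an attractor cut out by smooth decaying eigenfunctions is a manifold on a dense open subset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the theory of smooth Koopman eigenfunctions from stable equilibria and limit cycles to general attractors, and identifies the attractors whose basins these eigenfunctions can linearize.

A Koopman eigenfunction of a flow $\Phi$ is a nonzero function $\psi$ with $\psi\circ\Phi^t=e^{\mu t}\psi$. Away from recurrent orbits such functions are abundant and say little. If orbits cross a hypersurface only once, then any function on it extends to an eigenfunction with any exponent \cite{Bollt,CAW}. Kvalheim and Revzen \cite{KR} showed that smoothness at the attractor removes this ambiguity when the attractor is a hyperbolic equilibrium or periodic orbit. Under nonresonance and semisimplicity conditions, which are generic \cite{KHR}, they classified all $C^\infty$ eigenfunctions on the basin. Koopman methods are also applied to quasiperiodic and chaotic systems, for which there has been no comparable description of the smooth objects that a computation could converge to.

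\subsection{Nontechnical overview of results}
We address three questions about a smooth flow on an $n$-dimensional basin of attraction. In this overview, ``eigenfunction'' means a $C^\infty$ generalized eigenfunction defined on the whole basin. The span of these is the union of all finite-dimensional invariant spaces of smooth observables.
\begin{description}
\item[Structure] Is the spectrum always built from at most $n$ basic eigenvalues, with finite multiplicities, as it is for an equilibrium?
\item[Number] How does the dynamics on the attractor limit the number of independent eigenfunctions?
\item[Linearization] For which attractors can eigenfunctions serve as coordinates, even on a small piece of the basin far from the attractor?
\end{description}

We answer these questions for every attractor that attracts exponentially and is the support of an ergodic measure. We assume no hyperbolicity, nonresonance, Diophantine, or analyticity condition, and the attractor need not be a manifold. The answers are as follows.
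\begin{itemize}
\item All multiplicities are finite, and at most $n$ eigenvalues are rationally independent. Any $n+1$ eigenfunctions satisfy a polynomial relation (Theorem~\ref{th:structure}).
\item If the attractor has local embedding dimension $d$ and has $\beta\le d$ independent frequencies, then there are at most $n-d+\beta$ independent eigenfunctions (Theorem~\ref{th:structure}).
\item If eigenfunctions separate the points of one open set, however small, then they linearize the whole basin. In that case the attractor is a smooth torus, possibly a point or a circle, and a finite cover of the system is a torus rotation times a hyperbolic sink (Theorem~\ref{th:rigidity}).
\end{itemize}
The last statement is a converse to the linearization theorems for sinks. Within this class of attractors, every system that smooth eigenfunctions can linearize anywhere is built from a sink in this way.

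\subsection{Technical overview of results and organization of the paper}
As in \cite{KR}, the basic object is a \emph{linearizing factor}: a smooth map $\Psi\colon Q\to\C^m$ on the basin $Q$, with $m$ arbitrary, such that
\begin{equation}\label{eq:factor}
\Psi\circ\Phi^t=e^{tA}\Psi\qquad\text{for all }t\in\R
\end{equation}
for some matrix $A$. Linearizing factors for hyperbolic equilibria and limit cycles are constructed in \cite{Sternberg,LM,KR}. Mezi\'c \cite{Mezic} also treats limit tori under Diophantine and Floquet-type hypotheses. In all these cases he finds a spectrum of ``lattice type'', generated by $n$ principal eigenvalues. Theorem~\ref{th:structure} shows that the bound on the rank holds for general attractors. Example~\ref{ex:nagata} shows that finite generation of the eigenfunctions does not.

The work closest to Theorem~\ref{th:rigidity} is that of Kvalheim and Arathoon \cite{KA}; see also \cite{LOS}. They characterize the basins having a linearizing \emph{embedding} in terms of a torus action on the attractor, asymptotic phase, and a transverse linearizability condition. An embedding identifies the attractor with a compact invariant set of a linear flow from the outset. Our hypothesis is only that $\Psi$ has rank $n$ at one point. Such a map may collapse the attractor to a point and be degenerate along all of it, and the problem is to recover the attractor nonetheless. For imaginary eigenvalues on a compact manifold, smooth eigenfunctions are studied in \cite{Das} and in \cite[Prop.~2]{KA}. The latter shows that $n$ independent frequencies force a compact $n$-manifold to be a torus. For $C^\infty$ flows with a fully supported ergodic measure, this is the case $\Lambda=Q$ of the last sentence of Theorem~\ref{th:rigidity}.

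The methods of \cite{KR} depend on Taylor expansion at a fixed point. We replace the fixed point by a point that is typical for the invariant measure. The main tool is Lemma~\ref{lem:lift}, which says that at such a point the whole algebraic hull of the linear flow $e^{tA}$ lifts through $\Psi$ to formal vector fields. The use of algebraic orbits of jets and of the Zariski hull comes from Gromov's theory of rigid geometric structures \cite{Gromov}; see \cite{BF,An} for degenerate structures. Here no rigidity is assumed, and exponential attraction is what turns formal identities into true ones. The lemma leads to a zero estimate in the spirit of \cite{Philippon}. We combine this with a counting argument going back to Siegel \cite{Siegel} and with leading-term arguments like those of \cite{Ziglin,KK}.

After fixing notation, we state the main results in \S\ref{sec:main}. In \S\ref{sec:app} we apply them to chaotic attractors and isostables, and give examples showing that the hypotheses are needed. The main results are proved in \S\ref{sec:proofs}.

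\subsection{Notation and terminology}
\subsubsection{Flows}
Smooth means $C^\infty$. Throughout, $Q$ is a smooth $n$-manifold without boundary, equipped with a Riemannian metric, and $\Phi$ is a smooth flow on $Q$ with generator $X$. Vector fields act on functions as derivations. The symbol $\Lambda$ denotes a nonempty compact invariant set. A point of $\Lambda$ is \emph{transitive} if its $\omega$-limit set is $\Lambda$. A nonempty, invariant, relatively open subset of $\Lambda$ contains all transitive points. If $\Lambda$ is the support of an ergodic measure, then almost every point is transitive.

\subsubsection{Orders of vanishing}
For a smooth function or tensor field $s$, we write $\ord_x s$ for the degree of the lowest nonzero term in its Taylor series at $x$. If that series vanishes, then $\ord_xs=\infty$ and $s$ is \emph{flat} at $x$. We put $\ord_\Lambda s=\min_{x\in\Lambda}\ord_xs$. The derivative of a $\C^m$-valued map is extended complex linearly to $\T_xQ\otimes\C$, and ranks are taken over $\C$.

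\section{Main results}\label{sec:main}
We begin with three definitions.

\begin{Def}[attractors]\label{def:attractor}
Let $\gamma>0$ and consider the estimate
\begin{equation}\label{eq:attract}
\dist(\Phi^t(y),\Lambda)=O(e^{-\gamma t})\qquad\text{as }t\to+\infty.
\end{equation}
We call $\Lambda$ an \emph{exponential attractor} with rate $\gamma$ if \eqref{eq:attract} holds uniformly for $y$ in each compact subset of $Q$. We call it a \emph{weakly exponential attractor} with rate $\gamma$ if \eqref{eq:attract} holds for each $y$ in some dense subset of $Q$, with no uniformity. We call $\Lambda$ \emph{ergodic} if it is the support of an ergodic invariant probability measure. Such a measure is then fixed and denoted by $\nu$.
\end{Def}

\begin{Def}[Koopman algebra and rank]
For $\mu\in\C$, let $E_\mu=\bigcup_j\ker(X-\mu)^j\subset C^\infty(Q,\C)$ be the space of smooth generalized eigenfunctions with exponent $\mu$. The \emph{smooth spectrum} is $\sigma=\{\mu\colon E_\mu\ne0\}$, and the \emph{Koopman algebra} is $\K=\bigoplus_\mu E_\mu$. Equivalently, $\K$ is the set of components of linearizing factors. It is closed under products and complex conjugation. The \emph{Koopman rank} $\kappa$ is the largest rank of $\D_y\Psi$, over all linearizing factors $\Psi$ and all $y\in Q$.
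\end{Def}

\begin{Def}[embedding dimension and frequency rank]
For $x\in\Lambda$, let $\T_x\Lambda$ be the intersection of the kernels of $\D_xh$, over all smooth functions $h$ that vanish on $\Lambda$ near $x$. The \emph{embedding dimension} of $\Lambda$ is $d=\min_x\dim\T_x\Lambda$. The \emph{frequency rank} $\beta\in\N\cup\{\infty\}$ is the dimension over $\QQ$ of the span of the eigenfrequencies of $\Phi$ on $L^2(\nu)$. Thus $\beta=0$ exactly when $\nu$ is weakly mixing.
\end{Def}

If $\dim\T_x\Lambda=d$, then near $x$ the set $\Lambda$ lies in a $d$-dimensional submanifold $\Sigma$, and $\T_y\Lambda=\T_y\Sigma$ for all nearby $y\in\Lambda$. These points $x$ therefore form a nonempty, invariant, relatively open set $\Lambda_{\mathrm{reg}}$.

\begin{Th}[Structure of the smooth eigenfunctions]\label{th:structure}
Let $\Lambda$ be an ergodic weakly exponential attractor with rate $\gamma$.
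\begin{enumerate}
\item \textbf{Uniqueness.} An element of $\K$ is determined by its Taylor series at any transitive point. In particular, $\K$ is an integral domain. Every $\mu\in\sigma$ has $\re\mu\le0$, and
\[
\dim E_\mu\le\binom{n+\lfloor|\re\mu|/\gamma\rfloor}{n}.
\]
\item \textbf{Algebraicity.} $\dim_\QQ\operatorname{span}_\QQ\sigma\le\trdeg_\C\K=\kappa$.
\item \textbf{Rank bound.} $\kappa\le n-d+\min(d,\beta)$.
\item \textbf{Weyl law.} If $\nu$ is weakly mixing, then $\sum_{\re\mu\ge-R}\dim E_\mu$ is finite for each $R$, and is asymptotic to $cR^\kappa$ as $R\to\infty$ for some $c>0$.
\end{enumerate}
\end{Th}

\begin{Th}[Rigidity of linearization]\label{th:rigidity}
Let $\Lambda$ be an ergodic exponential attractor. The following are equivalent.
\begin{enumerate}
\item[(a)] Some linearizing factor has rank $n$ at some point of $Q$.
\item[(b)] $\K$ separates the points of some nonempty open subset of $Q$.
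\item[(c)] $\K$ is dense in $C^\infty(Q,\C)$, for uniform convergence of all derivatives on compact sets.
\item[(d)] Some linearizing factor is a proper smooth embedding of $Q$.
\item[(e)] $\Phi$ is smoothly conjugate to the flow induced by a product flow on $(T\times M)/F$. Here $T$ is a torus with a minimal linear flow, $M$ is the basin of an attracting hyperbolic equilibrium of a smooth flow, and $F$ is a finite subgroup of $T$ acting on $T$ by translations and on $M$ by diffeomorphisms that commute with the flow.
\end{enumerate}
All five conditions hold if $\sigma$ contains $n$ rationally independent numbers.
\end{Th}

In (e), either factor may be a point, and $\Lambda$ is the torus $T/F$. We will also use the following existence and uniqueness statement, which reduces the construction of eigenfunctions to a formal problem along $\Lambda$. It is the limit construction of \cite{Sternberg,KR}, applied to a general attractor.

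\begin{Prop}\label{prop:exist}
Let $\Lambda$ be an exponential attractor, and let $P\colon Q\to\C^m$ be a smooth map such that $XP-AP$ is flat on $\Lambda$. There is a unique smooth $\Psi$ satisfying \eqref{eq:factor} with $\Psi-P$ flat on $\Lambda$. It is the limit of $e^{-tA}P\circ\Phi^t$ in $C^\infty(Q,\C^m)$ as $t\to+\infty$.
\end{Prop}

\begin{Rem}[scope of the hypotheses]\label{rem:scope}
Ergodic exponential attractors include stable hyperbolic equilibria and limit cycles, transitive hyperbolic attractors, and normally attracting invariant manifolds that support an ergodic measure. A set is a weakly exponential attractor as soon as it contains a hyperbolic equilibrium or periodic orbit whose stable manifold is dense in $Q$. This is the case for transitive geometric Lorenz attractors, because their quotient interval maps are expanding. It is also the case for the Benedicks--Carleson H\'enon attractors \cite{BV}. Both are supports of ergodic measures of positive entropy, and for the H\'enon maps the measure is mixing \cite{APPV,BY}.
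\end{Rem}

\begin{Rem}[discrete time]\label{rem:discrete}
The results apply to a diffeomorphism $f$ through its suspension flow. A map with $\Psi\circ f=e^A\Psi$ extends to the linearizing factor $(y,s)\mapsto(e^{sA}\Psi(y),e^{2\pi is})$ of the suspension, whose rank is larger by one. Conversely, factors of the suspension restrict to factors of $f$. For example, if $f$ has an ergodic exponential attractor and a factor of rank $n$ at one point, then $f$ has a proper linearizing embedding and the attractor is a finite union of tori.
\end{Rem}

\section{Applications}\label{sec:app}
We treat chaotic attractors in \S\ref{sec:chaos} and isostables in \S\ref{sec:iso}, and give examples in \S\ref{sec:ex}. Some of the proofs use Lemmas~\ref{lem:order} and \ref{lem:lift} from \S\ref{sec:proofs}.

\subsection{Chaotic attractors}\label{sec:chaos}
Mixing excludes nonconstant eigenfunctions on the attractor itself. It says nothing about decaying eigenfunctions, since they vanish there. The next two propositions deal with these as well.

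\begin{Prop}[Positive entropy]\label{prop:entropy}
Let $\Lambda$ be an ergodic weakly exponential attractor.
\begin{enumerate}
\item If $d=n$, then $\sigma\subset i\R$.
\item If $\nu$ has positive entropy, then $d\ge3$ and $\kappa\le n-2$.
\item Suppose that $n=3$ and $\nu$ has positive entropy. If $\nu$ is weakly mixing or $\Lambda$ contains an equilibrium, then $\K=\C$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) An eigenfunction $\psi$ with $\re\mu<0$ vanishes on $\Lambda$, because it is bounded on backward orbits there. Its order $r=\ord_\Lambda\psi\ge1$ is finite by Lemma~\ref{lem:order}. At a point where this order is attained, some partial derivative of $\psi$ of order $r-1$ has nonzero differential. That derivative vanishes on $\Lambda$, so $d<n$.

(2) By the entropy formula of Ledrappier and Young \cite{LY}, an ergodic measure of positive entropy has nonatomic conditional measures on local stable and unstable manifolds. Almost every $x$ is therefore a limit of other points of $\Lambda$ in each of these two manifolds. Limits of secant directions give a nonzero stable vector and a nonzero unstable vector in $\T_x\Lambda$. Together with $X(x)$, they show that $d\ge3$.

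Let $\theta$ be as in Lemma~\ref{lem:lift}. Since $\D\theta\circ\D\Phi^t=\D\theta$, recurrence in both time directions shows that the two vectors lie in $\ker\D_x\theta$. Thus $d-b\ge2$, and inequality \eqref{eq:rank} below gives $\kappa\le n-2$.

(3) By (1) and (2), the spectrum is imaginary. By Lemma~\ref{lem:order}, each eigenfunction then has constant nonzero modulus on $\Lambda$. Either hypothesis forces its exponent to be $0$, and $E_0=\C$ by Theorem~\ref{th:structure}(1).
\end{proof}

By Remark~\ref{rem:scope}, the constants form the only nonzero finite-dimensional invariant space of smooth observables on the basin of a geometric Lorenz attractor. The same holds for the H\'enon attractors mentioned there. Indeed, (1) and (2) for the suspension exclude decaying eigenfunctions, and mixing excludes the remaining nonconstant ones.

In higher dimensions a product with a linear sink does have eigenfunctions, but this is exceptional.

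\begin{Prop}[Generic nonexistence]\label{prop:generic}
On a closed manifold, a residual set of smooth vector fields has the following property. Let $Q$ be any invariant open set, and let $\Lambda\subset Q$ be an ergodic weakly exponential attractor in which periodic orbits are dense. Then either $\Lambda$ is a single periodic orbit, or $\K=\C$.
\end{Prop}
\begin{proof}
We claim that, for a residual set of fields, any two distinct periodic orbits satisfy two conditions. Their periods are incommensurable, and no negative number is a sum of Lyapunov exponents (with repetitions) of each of them.

By the Kupka--Smale theorem we need only consider hyperbolic orbits. By separability, countably many local continuations cover all pairs of these. For one such pair, with periods $\tau,\tau'$ and exponent vectors $\chi,\chi'$, failure is a countable union of closed conditions of the form $\tau/\tau'=q$ or $m\cdot\chi=m'\cdot\chi'\le-1/j$. Each condition has empty interior: multiply the field by a function that equals $1+\varepsilon$ near the first orbit and $1$ near the second. This proves the claim.

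Suppose that $\Lambda$ is not a single orbit, and let $\psi$ be an eigenfunction with exponent $\mu$ and $r=\ord_\Lambda\psi$. The set where $\ord_x\psi=r$ is open and dense in $\Lambda$, so it contains two distinct periodic orbits. At a point $p$ of such an orbit, with period $\tau$, the leading Taylor term $\psi_r$ satisfies $\psi_r\circ\D_p\Phi^\tau=e^{\mu\tau}\psi_r$. Hence $\re\mu$ is a sum of $r$ Lyapunov exponents of each orbit, and so $\re\mu=0$. Now $r=0$ by Lemma~\ref{lem:order}, and $e^{\mu\tau}=1$ for two incommensurable periods. Thus $\mu=0$ and $\K=E_0=\C$.
\end{proof}

We do not know whether the assumption on periodic orbits can be removed.

\subsection{Isostables}\label{sec:iso}
Decaying eigenfunctions measure the approach to an attractor. Their moduli define isostables, and Mauroy and Mezi\'c \cite{MM} use their common zero set to certify global stability. This certificate cannot be exact for an attractor that is fractal everywhere.

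\begin{Prop}[Attractors cut out by eigenfunctions]\label{prop:iso}
Let $\Lambda$ be an ergodic exponential attractor. If $\Lambda$ is the common zero set of the spaces $E_\mu$ with $\re\mu<0$, then a dense relatively open subset of $\Lambda$ is a smooth submanifold of $Q$.
\end{Prop}
\begin{proof}
Let $B$ be a compact neighborhood of $\Lambda$. By compactness there is a real linearizing factor $\Psi$ that vanishes on $\Lambda$ and has no zero on $\partial B$. By \eqref{eq:attract}, each $y\in B\setminus\Lambda$ has the form $\Phi^t(c)$ with $c\in\partial B$ and $t\ge0$. Comparing \eqref{eq:factor} with \eqref{eq:attract}, we find constants $C,\eta>0$ such that $\dist(y,\Lambda)\le C|\Psi(y)|^\eta$ on $B$.

Apply Lemma~\ref{lem:lift} with $k>1/\eta$. Let $x\in U\cap\Lambda_{\mathrm{reg}}$ and $v\in\T_x\Lambda$. Taking real parts in part (ii) of the lemma gives a real vector field $W$ with $W(x)=v$ and
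\[
|\D_y\Psi\cdot W(y)|\le C\bigl(|\Psi(y)|+\dist(y,x)^{k+1}\bigr)\qquad\text{near }x.
\]
Along its integral curve $y(s)$ from $x$, Gronwall's inequality gives $|\Psi(y(s))|=O(s^{k+2})$. Hence $\dist(y(s),\Lambda)=o(s)$. So in coordinates on the submanifold $\Sigma$ containing $\Lambda$, there are points of $\Lambda$ of the form $x+sv+o(s)$ for every direction $v$.

It follows that no point of $U\cap\Lambda_{\mathrm{reg}}$ is a nearest point of $\Lambda$ to a point of $\Sigma\setminus\Lambda$ in these coordinates. Therefore $\Lambda$ coincides with $\Sigma$ near each point of the dense open set $U\cap\Lambda_{\mathrm{reg}}$.
\end{proof}

\subsection{Examples}\label{sec:ex}
The bound in Theorem~\ref{th:structure}(3) is attained by the product of a weakly mixing volume-preserving flow on a closed manifold, a minimal torus flow, and a linear sink. The following examples concern the other hypotheses and conclusions.

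\begin{Ex}[Smoothness and exponential attraction are needed]
Let $u^t$ be the horocycle flow on the unit tangent bundle $N$ of a closed hyperbolic surface. It is mixing for the volume, and each of its derivatives grows polynomially in $t$. On $Q=N\times\R$, take its product with $\dot z=-z$ or with $\dot z=-z^3$, and let $\Lambda=N\times\{0\}$. Put $\tau=-\log|z|$ or $\tau=1/(2z^2)$ respectively, so that $\dot\tau=1$. For $p>0$ and $h\in C^\infty(N)$, the functions
\[
\psi_h(x,z)=e^{-p\tau(z)}\,h\bigl(u^{-\tau(z)}x\bigr),
\]
extended by zero on $\Lambda$, satisfy $\psi_h\circ\Phi^t=e^{-pt}\psi_h$. They give local coordinates at every point outside $\Lambda$.

In the first case the attraction is exponential, and for any finite $k$ these functions are $C^k$ once $p$ is large. In the second case they are $C^\infty$. So in both theorems, $C^\infty$ cannot be replaced by a fixed $C^k$, and exponential attraction cannot be replaced by asymptotic stability.
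\end{Ex}

\begin{Ex}[Ergodicity cannot be omitted]
Let $A=\operatorname{diag}(-1,-2)$, and define a flow on $S^1\times\R$ by $\Phi^t(u,z)=(e^{tA}u/|e^{tA}u|,\;z|e^{tA}u|)$. The circle $z=0$ is an exponential attractor, and $\Psi(u,z)=zu$ is a linearizing factor of rank $2$ off the circle. But the circle contains heteroclinic orbits, which linear flows do not have. So (a) holds and (d) fails.
\end{Ex}

\begin{Ex}[The Koopman algebra need not be finitely generated]\label{ex:nagata}
Let $H\subset\mathsf{GL}(N,\R)$ be a connected Lie subgroup, and let $h_1,\dots,h_s$ generate a dense subgroup of $H$. Let $f$ be a hyperbolic automorphism of the $2$-torus $\mathbb T^2$, and let $q_1,\dots,q_s$ lie on distinct orbits homoclinic to $0$. Choose a smooth $B\colon\mathbb T^2\to H$ with $B(q_i)=h_i$, and with $B=I$ near $0$ and at all other points of these orbits. For small $\lambda>0$, the diffeomorphism
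\[
\widehat f(x,z)=(f(x),\lambda B(x)z)
\]
of $\mathbb T^2\times\R^N$ has the ergodic exponential attractor $z=0$. We claim that its Koopman algebra is the ring of invariants $\C[z]^H$.

Homogeneous invariants are clearly eigenfunctions. Conversely, let $\Psi\circ\widehat f=e^A\Psi$, and let $P_j(x,z)$ be the term of degree $j$ in the Taylor series of $\Psi$ in $z$. If $B^{(q)}$ denotes the $q$-th iterate of the cocycle $B$, then
\[
(\lambda^{-j}e^A)^qP_j(x,z)=P_j\bigl(f^q(x),B^{(q)}(x)z\bigr),\qquad q\in\Z.
\]
For $x$ homoclinic to $0$, the right side converges as $q\to\pm\infty$. A linear orbit that converges in both directions is constant. Taking $x=q_i$ shows that $P_j(0,\cdot)$ is $H$-invariant. Since homoclinic points are dense, it follows that $P_j(x,\cdot)=P_j(0,\cdot)$ for all $x$. Moreover, $P_j\ne0$ only if $\lambda^j$ is an eigenvalue of $e^A$. So $\sum_jP_j$ is a finite sum, and it equals $\Psi$ by Lemma~\ref{lem:order} and Remark~\ref{rem:discrete}.

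For $H=\mathsf{SO}(N)$ with $N\ge2$ we get $\C[|z|^2]$, so there are decaying eigenfunctions but none has nonzero derivative on the attractor. For Nagata's counterexample to Hilbert's fourteenth problem \cite{Nagata}, which is a vector group that can be defined over $\R$, the algebra is not finitely generated. Thus the classification by finitely many principal eigenfunctions in \cite{KR} fails for general attractors, while Theorem~\ref{th:structure}(2) survives.
\end{Ex}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:exist}}
We need the basic estimates for tensor fields as well as functions. Fix a matrix $A$. For a smooth $\C^m$-valued tensor field $s$ on $Q$, put $\Theta^ts=e^{-tA}(\Phi^t)^*s$. We call $s$ \emph{linearizing} if $\Theta^ts=s$ for all $t$.

\begin{Lem}\label{lem:decay}
Let $\Lambda$ be an exponential attractor, and fix $A$ and a tensor type. For every $j$ there is $k$ such that $\ord_\Lambda s\ge k$ implies $\|\Theta^ts\|_{C^j(K)}=O(e^{-t})$ on every compact $K\subset Q$.
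\end{Lem}
\begin{proof}
Fix a compact neighborhood $B$ of $\Lambda$. Orbits starting in $K$ remain in $B$ after a bounded time. Apply Gronwall's inequality to the variational equations. It shows that the derivatives of $\D\Phi^t$ and $(\D\Phi^t)^{-1}$ of order at most $j$ are $O(e^{Lt})$ on $K$, where $L$ depends only on $j$ and $X|_B$. By Taylor's theorem, the derivatives of $s$ of order at most $j$ are $O(e^{-(k-j)\gamma t})$ on $\Phi^t(K)$. The chain rule gives $\|\Theta^ts\|_{C^j(K)}=O(e^{(L'-k\gamma)t})$, with $L'$ independent of $k$, $s$, and $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We have $\frac{d}{dt}\Theta^tP=\Theta^t(XP-AP)$. By Lemma~\ref{lem:decay}, $\Theta^tP$ converges in $C^\infty$, and its limit $\Psi$ is linearizing. The derivative just computed is flat on $\Lambda$ for every $t$, so $\Psi-P$ is flat on $\Lambda$. The difference of two solutions is linearizing and flat on $\Lambda$, so it vanishes by Lemma~\ref{lem:decay}.
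\end{proof}

\subsection{Proof of Theorem~\ref{th:structure}}
In this subsection $\Lambda$ is an ergodic weakly exponential attractor with rate $\gamma$. The proof has an analytic part (Lemma~\ref{lem:order}) and an algebraic part (Lemma~\ref{lem:lift}). They are combined in Lemma~\ref{lem:zero}.

\subsubsection{Orders of vanishing}
\begin{Lem}\label{lem:order}
If $s$ is a nonzero linearizing tensor field, then $\ord_xs=\ord_\Lambda s<\infty$ at every transitive point $x$. If $\psi$ is an eigenfunction with exponent $\mu$, then $\gamma\ord_\Lambda\psi\le-\re\mu$.
\end{Lem}
\begin{proof}
The set $\{x\in\Lambda\colon\ord_xs\ge k\}$ is closed and invariant, so it equals $\Lambda$ if it contains a transitive point. Suppose that it equals $\Lambda$. For $y$ in the dense set of Definition~\ref{def:attractor},
\[
|s(y)|=|\Theta^ts(y)|=O(e^{(L-k\gamma)t}),
\]
where $L$ is independent of $k$ and $y$. For an eigenfunction we may take $L=-\re\mu$. If $k\gamma>L$, then $s$ vanishes on a dense set and hence everywhere.
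\end{proof}

\subsubsection{Lifting the algebraic hull}
Let $\Psi\colon Q\to\C^m$ be a linearizing factor with matrix $A$, and let $A_{\mathrm{nil}}$ be the nilpotent part of $A$. Let $\Gamma\subset\C$ be the additive group generated by the eigenvalues of $A$. It is free abelian of finite rank. Consider the commutative algebraic group
\[
G=\Hom(\Gamma,\C^*)\times\C,\qquad\text{with Lie algebra}\qquad\g=\Hom(\Gamma,\C)\times\C.
\]
On the generalized eigenspace of $A$ for $\mu$, we let $(s,z)\in G$ act by $s(\mu)e^{zA_{\mathrm{nil}}}$. Then $(\alpha,z)\in\g$ acts there by $\alpha(\mu)+zA_{\mathrm{nil}}$. The element $g_t=(\lambda\mapsto e^{t\lambda},\,t)$ acts as $e^{tA}$.

\begin{Lem}[Lifting]\label{lem:lift}
For each $k\ge1$ there exist an integer $b\ge0$, rationally independent real numbers $\omega_1,\dots,\omega_b$ with $i\omega_j\in\Gamma$, a nonempty invariant relatively open set $U\subset\Lambda$, and a map $\theta\colon U\to\R^b/2\pi\Z^b$ with the following properties. The map $\theta$ extends smoothly to a neighborhood in $Q$ of each point of $U$, it satisfies $\theta\circ\Phi^t=\theta+t\omega$, and:
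\begin{enumerate}
\item[(i)] For $\nu$-almost every $x$, the map $\D_x\theta\colon\T_x\Lambda\to\R^b$ is onto.
\item[(ii)] Suppose that $x\in U$, $v\in\T_x\Lambda\otimes\C$, and $a=(\alpha,z)\in\g$ satisfy $\alpha(i\omega_j)=i\,\D_x\theta_j(v)$ for all $j$. Then there is a complex vector field $W$ near $x$ with $W(x)=v$ and
\begin{equation}\label{eq:lift}
\ord_x(\D\Psi\cdot W-a\Psi)>k.
\end{equation}
\end{enumerate}
In particular, at almost every $x$, \eqref{eq:lift} has a solution $W$ for every $a\in\g$ and every $k$.
\end{Lem}
The restriction of $\D_x\theta$ to $\T_x\Lambda$ is independent of the extension, by the definition of $\T_x\Lambda$.

\begin{proof}
\textit{A single orbit of jets.}
Let $\mathcal J$ be the space of $\C^m$-valued polynomials of degree at most $k$ in $n$ variables, viewed as $k$-jets at $0$. Let $\mathcal D$ be the group of invertible $k$-jets $(\C^n,0)\to(\C^n,0)$. The group $G\times\mathcal D$ acts algebraically on $\mathcal J$ by $(g,\varphi)\cdot P=gP\circ\varphi^{-1}$. Each orbit of such an action is a smooth subvariety that is open in its closure \cite[\S1.8]{Borel}.

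For $x\in Q$, let $P_x\in\mathcal J$ be the $k$-jet of $\Psi$ in a chart centered at $x$. Its $\mathcal D$-orbit is independent of the chart. Using translates of one chart, we can make $x\mapsto P_x$ smooth locally. By \eqref{eq:factor}, $P_{\Phi^t(x)}$ lies in the $\mathcal D$-orbit of $g_tP_x$.

Fix a transitive point $x_0$, and let $\Omega$ be the $(G\times\mathcal D)$-orbit of $P_{x_0}$. Then $P_x\in\overline\Omega$ for every $x\in\Lambda$. Hence $U=\{x\in\Lambda\colon P_x\in\Omega\}$ is nonempty, invariant, and relatively open.

\textit{The map $\theta$.}
Let $H\subset G$ be the projection of the stabilizer of $P_{x_0}$. It is an algebraic subgroup. Since $G$ is commutative, the stabilizer of every point of $\Omega$ has the same projection. The map
\[
p\colon\Omega\to G/H,\qquad(g,\varphi)\cdot P_{x_0}\mapsto gH,
\]
is holomorphic, $G$-equivariant, and $\mathcal D$-invariant.

By the Jordan decomposition in commutative algebraic groups, $H=H_s\times H_u$, where $H_u$ is $0$ or $\C$ and $H_s$ is the annihilator of a subgroup of $\Gamma$ \cite[\S\S4.7, 8.2]{Borel}. Let $\lambda_1,\dots,\lambda_b$ be a basis of that subgroup. Then $G/H\cong(\C^*)^b\times\C/H_u$, and $g_t$ maps to $(e^{t\lambda_1},\dots,e^{t\lambda_b},t)$.

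Since $x_0$ is recurrent, $g_{t_l}H\to H$ along some sequence $t_l\to+\infty$. Therefore $H_u=\C$, and $\lambda_j=i\omega_j$ with $\omega_j$ real. The continuous map $x\mapsto p(P_x)$ sends the orbit of $x_0$ into $(S^1)^b$, so it sends all of $U$ there. Write it as $(e^{i\theta_1},\dots,e^{i\theta_b})$. Then $\theta\circ\Phi^t=\theta+t\omega$. Local smooth extensions of $p$ to $\mathcal J$ give local smooth extensions of $\theta$.

\textit{Proof of (i).}
The set $U\cap\Lambda_{\mathrm{reg}}$ has full measure. It is covered by countably many relatively open pieces, each contained in a $d$-dimensional submanifold $\Sigma$ to which $\theta$ extends smoothly. On each piece, $\T_x\Lambda=\T_x\Sigma$. By Sard's theorem, the critical values of all these extensions form a set of Haar measure zero. The measure $\theta_*\nu$ is invariant under a minimal linear flow, so it is Haar measure. Hence almost no point is critical.

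\textit{Proof of (ii).}
First let $v\in\T_x\Lambda$ be real. Local defining equations for $\Omega$, composed with $y\mapsto P_y$, vanish on $\Lambda$ near $x$. So the derivative of $y\mapsto P_y$ in the direction $v$ is tangent to $\Omega$. This derivative is the $k$-jet of $\partial_v\Psi$. The tangent space to an orbit is the image of the Lie algebra. Hence there are $a'=(\alpha',z')\in\g$ and a complex polynomial vector field $\xi$ with $\xi(x)=0$ such that
\[
\ord_x\bigl(\partial_v\Psi+\D\Psi\cdot\xi-a'\Psi\bigr)>k.
\]
Applying $\D p$ gives $\alpha'(i\omega_j)=i\,\D_x\theta_j(v)$. By linearity, the same conclusions hold for complex $v$.

Now $a-a'$ lies in the Lie algebra of $H$, which is the projection of the Lie algebra of the stabilizer of $P_x$. So there is a field $\xi'$ with $\xi'(x)=0$ and $\ord_x(\D\Psi\cdot\xi'-(a-a')\Psi)>k$. Take $W=v+\xi+\xi'$.
\end{proof}

\begin{Lem}[Zero estimate]\label{lem:zero}
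For each linearizing factor $\Psi$ there is a constant $C$ such that, at almost every $x$,
\[
\ord_xP(\Psi)\le C\deg P\qquad\text{for every polynomial $P$ with }P(\Psi)\not\equiv0.
\]
\end{Lem}
\begin{proof}
Let $x$ be a transitive point at which the last sentence of Lemma~\ref{lem:lift} holds. For $a\in\g$, put $(\partial_aP)(u)=\D_uP\cdot au$. If $W$ satisfies \eqref{eq:lift}, then $(\partial_aP)(\Psi)-W(P(\Psi))$ has order greater than $k$ at $x$. Since $k$ is arbitrary,
\begin{equation}\label{eq:lose}
\ord_x(\partial_aP)(\Psi)\ge\ord_xP(\Psi)-1.
\end{equation}

Put $A$ in Jordan form. Each monomial then has a weight $\lambda\in\Gamma$, the sum of the eigenvalues of its variables, and $\partial_{(\alpha,0)}$ multiplies it by $\alpha(\lambda)$. Let $\alpha_1,\dots,\alpha_\rho\in\Hom(\Gamma,\Z)$ be dual to a basis of $\Gamma$, and let $N=\deg P$. There is an integer $C_1$, depending only on $A$, such that all weights of monomials of degree at most $N$ satisfy $|\lambda|\le C_1N$ and $|\alpha_l(\lambda)|\le C_1N$.

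Choose a weight component $P_\lambda$ of $P$ with $P_\lambda(\Psi)\not\equiv0$. The operator
\[
\prod_{l=1}^\rho\ \prod_{\substack{j\in\Z,\ |j|\le C_1N\\ j\ne\alpha_l(\lambda)}}\bigl(\partial_{(\alpha_l,0)}-j\bigr)
\]
has $2\rho C_1N$ factors, and sends $P$ to a nonzero multiple of $P_\lambda$.

On polynomials of weight $\lambda$ evaluated at $\Psi$, the operator $X-\lambda$ acts as $\partial_{(0,1)}$. The $(mN+1)$-st power of $\partial_{(0,1)}$ kills all polynomials of degree at most $N$. So at most $mN$ further applications of it produce a nonzero eigenfunction with exponent $\lambda$. By Lemma~\ref{lem:order}, this eigenfunction has order at most $C_1N/\gamma$ at $x$. By \eqref{eq:lose}, each step has lowered the order by at most one. The lemma follows with $C=2\rho C_1+m+C_1/\gamma$.
\end{proof}

\subsubsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{th:structure}]
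(1) Suppose that $\psi\in\K$ is flat at a transitive point. Then so are all $X^j\psi$. A basis of their span forms a linearizing factor that is flat at this point, so $\psi=0$ by Lemma~\ref{lem:order}. Thus $\K$ embeds in a ring of formal power series. The inequality $\re\mu\le0$ is contained in Lemma~\ref{lem:order}.

Let $V\subset E_\mu$ be a finite-dimensional $X$-invariant subspace, and let $\Psi$ be the factor formed by a basis of $V$. Apply Lemma~\ref{lem:lift}(ii) at a transitive point $x$, with $a=(0,1)$, $v=0$, and every $k$. A vector field vanishing at $x$ does not lower orders at $x$, so $X-\mu$ does not lower orders on $V$. Hence $\{\psi\in V\colon\ord_x\psi>|\re\mu|/\gamma\}$ is $X$-invariant. By Lemma~\ref{lem:order} it contains no eigenfunction, so it is zero. Therefore $V$ injects into the space of jets of order $\lfloor|\re\mu|/\gamma\rfloor$. Since $V$ was arbitrary, the bound on $\dim E_\mu$ follows.

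(2) Consider eigenfunctions with rationally independent exponents. Their monomials are nonzero by (1) and have distinct exponents, so the eigenfunctions are algebraically independent. This gives the first inequality.

Functions with linearly independent differentials on an open set are algebraically independent there. Indeed, differentiating a relation of minimal degree would give relations of lower degree. So $\kappa\le\trdeg\K$.

For the converse, let $\psi_1,\dots,\psi_q\in\K$ be algebraically independent. They are components of a linearizing factor. Choose a transitive point $x$ at which Lemma~\ref{lem:zero} holds for this factor, and coordinates $y$ centered at $x$. Order monomials first by degree and then lexicographically. For $0\ne\psi\in\K$, let $\val(\psi)\in\N^n$ be the exponent of the smallest monomial in its Taylor series. Then $\val$ is additive on products, and $|\val(\psi)|=\ord_x\psi$. By Gaussian elimination, $\val$ takes exactly $\dim V$ values on the nonzero elements of a finite-dimensional subspace $V\subset\K$.

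We claim that the values of $\val$ span a space of dimension at most $\kappa$. Suppose that $\val(\phi_1),\dots,\val(\phi_e)$ are linearly independent. Choose $e$ of the coordinates so that the corresponding minor of the matrix of exponents is nonzero. In $\det(y_j\,\partial\phi_l/\partial y_j)$, the monomial with exponent $\sum_l\val(\phi_l)$ has coefficient equal to this minor times the product of the leading coefficients. So the differentials of the $\phi_l$ are independent somewhere, and $e\le\kappa$.

The polynomials of degree at most $N$ in $\psi_1,\dots,\psi_q$ form a space of dimension $\binom{N+q}{q}$. By Lemma~\ref{lem:zero}, their values are integer points of norm at most $CN$, and they lie in a fixed subspace of dimension at most $\kappa$. There are $O(N^\kappa)$ such points, so $q\le\kappa$. For later use, taking $q=\kappa$ shows that at almost every $x$ the values of $\val$ span a space of dimension exactly $\kappa$.

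(3) Choose $\Psi$ of rank $\kappa$ at some point. Then $J=\bigwedge^\kappa\D\Psi$ is a nonzero linearizing tensor field. Apply Lemma~\ref{lem:lift} with $k\ge\ord_\Lambda J$. At almost every $x$, the kernel of $\D_x\theta$ in $\T_x\Lambda$ has dimension $d-b$. Part (ii) with $a=0$ gives $d-b$ vector fields $W$, independent at $x$, with $\ord_x(\D\Psi\cdot W)>k$. Complete them to a local frame. If $\kappa>n-(d-b)$, then every set of $\kappa$ frame fields includes one of them, and so $\ord_xJ>k$. This contradicts Lemma~\ref{lem:order}. Therefore
\begin{equation}\label{eq:rank}
\kappa\le n-d+b.
\end{equation}
Finally, $b\le d$ by Lemma~\ref{lem:lift}(i), and $b\le\beta$ because the $e^{i\theta_j}$ are eigenfunctions in $L^2(\nu)$.

(4) Put $\K_R=\bigoplus_{\re\mu\ge-R}E_\mu$. Since $\beta=0$, we always have $b=0$ in Lemma~\ref{lem:lift}. So part (ii) applies with $v=0$ to every $a\in\g$, including the element that acts as $A$. Thus $X$ does not lower the order of elements of $\K$ at transitive points. As in (1), every nonzero $\psi\in\K_R$ then has $\ord_x\psi\le R/\gamma$, and $\K_R$ is finite-dimensional.

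Choose $x$ as at the end of the proof of (2). The set
\[
S=\{(\val(\psi),j)\colon j\in\N,\ 0\ne\psi\in\K_j\}\subset\Z^n\times\N
\]
is a semigroup with $\dim\K_j$ points at level $j$. It contains $(0,1)$, lies in the cone $\{(v,j)\colon|v|\le j/\gamma\}$, and spans a space of dimension $\kappa+1$. By a theorem of Kaveh and Khovanskii \cite[Thm~2]{KK}, the number of points at level $j$ in a semigroup with these three properties is asymptotic to $cj^\kappa$ for some $c>0$. Monotonicity extends this to real $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigidity}}
In this subsection $\Lambda$ is an ergodic exponential attractor. The main implication is (a)$\Rightarrow$(e). We first show that $\Lambda$ is a torus, and then that its translations extend to symmetries of the whole basin. We use the multiplicative ergodic theorem and Pesin's stable manifold theorem in their standard forms \cite{BP}. Both involve only a compact neighborhood of $\Lambda$.

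\subsubsection{The attractor is a torus}
\begin{Lem}\label{lem:exponents}
If the Lyapunov exponents of $\nu$ on the invariant bundle $\T\Lambda$ are all zero, then the other $n-d$ exponents are negative.
\end{Lem}
\begin{proof}
Suppose not. Then the largest exponent $\chi\ge0$ is attained on $\T Q/\T\Lambda$. Fix $0<\varepsilon<\gamma/6$, and write $f=\Phi^1$ and $x_j=f^j(x)$. Almost every $x$ is a recurrent point of $f$ in $\Lambda_{\mathrm{reg}}$. By the multiplicative ergodic theorem with tempered constants, it also admits a unit vector $v$ and constants $c,C>0$ such that
\[
\dist(\D_xf^j\cdot v,\T_{x_j}\Lambda)\ge ce^{(\chi-\varepsilon)j},\qquad
\|\D_{x_l}f^{j-l}\|\le Ce^{\chi(j-l)+\varepsilon j}\qquad(0\le l\le j).
\]

Let $N$ be a large time at which $x_N$ is close to $x$. Put $\delta=e^{-(\chi+5\varepsilon)N}$, $y=\exp_x(\delta v)$, and $u_j=\exp_{x_j}^{-1}f^j(y)$. Then $u_{j+1}=\D_{x_j}f\cdot u_j+O(|u_j|^2)$. Suppose that $j\le N$ and that $|u_l|\le2Ce^{\varepsilon N}\delta e^{\chi l}$ for all $l<j$. Summing the propagated errors gives
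\[
|u_j-\delta\,\D_xf^j\cdot v|\le C'Ne^{3\varepsilon N}(\delta e^{\chi j})^2.
\]
Since $\delta e^{\chi j}\le e^{-5\varepsilon N}$, for large $N$ this implies the assumed bound for $l=j$. By induction, both bounds hold up to time $N$. Thus
\[
|u_N|=O(e^{-4\varepsilon N}),\qquad\dist(u_N,\T_{x_N}\Lambda)\ge ce^{-6\varepsilon N}-O(Ne^{-7\varepsilon N}).
\]

Near $x$, the set $\Lambda$ lies in a fixed submanifold $\Sigma$ with $\T_{x_N}\Sigma=\T_{x_N}\Lambda$. Within distance $2|u_N|$ of $x_N$, this submanifold deviates from its tangent space by $O(e^{-8\varepsilon N})$. Hence $\dist(f^N(y),\Lambda)\ge c'e^{-6\varepsilon N}$ with $c'>0$ independent of $N$. This contradicts the uniform estimate \eqref{eq:attract}.
\end{proof}

From now until the proof of (e) is complete, assume (a). Taking real and imaginary parts, fix a real linearizing factor $\Psi$, with real matrix $A$, that has rank $n$ somewhere. Put
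\[
J=\textstyle\bigwedge^n\D\Psi,\qquad r=\ord_\Lambda J<\infty,\qquad Q_0=\{J\ne0\}.
\]
The set $Q_0$ is open and invariant. By Cramer's rule and Lemma~\ref{lem:order}, every vector field $W$ near a transitive point $x$ satisfies
\begin{equation}\label{eq:cramer}
\ord_xW\ge\ord_x(\D\Psi\cdot W)-r.
\end{equation}

For $a\in\g$, the tensor field $a\Psi\wedge J$, with values in $\bigwedge^{n+1}\C^m$, is linearizing. Since $(\D\Psi\cdot W)\wedge J=0$ for every $W$, Lemma~\ref{lem:lift} shows that it is flat at almost every point. So it vanishes identically by Lemma~\ref{lem:order}. Hence there is a unique smooth complex vector field $Z_a$ on $Q_0$ with
\begin{equation}\label{eq:Z}
\D\Psi\cdot Z_a=a\Psi.
\end{equation}
These fields commute with each other and with $X$, because the immersion $\Psi|_{Q_0}$ relates them to commuting linear fields. Also, $Z_a$ is real when $a$ acts by a real matrix. We do not yet know that $Z_a$ is bounded near $\Lambda$.

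We record one more observation. In a chart, \eqref{eq:lift} is a finite linear system for the $k$-jet of $W$ at $x$, with coefficients that are smooth in $x$. The rank of its matrix is independent of the chart, invariant under the flow, and lower semicontinuous. So the rank is constant on a neighborhood in $\Lambda$ of any transitive point. The system is solvable on a dense subset of $\Lambda$, and hence throughout that neighborhood. The Moore--Penrose inverse now gives:
\begin{quote}
$(*)$ For $x'\in\Lambda$ near a transitive point, \eqref{eq:lift} at $x'$ has a polynomial solution $W_{x'}$ of degree at most $k$ that depends continuously on $x'$. The dependence is smooth if $\Lambda$ is a submanifold, and $W_{x'}$ is real if $a$ acts by a real matrix.
\end{quote}

\begin{Lem}\label{lem:torus}
The set $\Lambda$ is a smooth $d$-torus on which $\Phi$ is a minimal linear flow, and $\nu$ has $n-d$ negative Lyapunov exponents.
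\end{Lem}
\begin{proof}
\textit{Choice of $\theta$ and of the fields $Z_l$.}
Since $J$ is linearizing, there is $L>0$ with the following property. For each compact $K\subset Q_0$ there is $c_K>0$ such that $|J|\ge c_Ke^{-Lt}$ on $\Phi^t(K)$ for all $t\ge0$. Apply Lemma~\ref{lem:lift} with $k\ge\max(r,L/\gamma)$. By \eqref{eq:cramer} and part (ii) with $a=0$, the map $\D_x\theta$ is injective on $\T_x\Lambda$ at transitive points. So it is bijective almost everywhere, and $b=d$.

The space $\QQ\Gamma\subset\C$ is stable under complex conjugation, so it is the direct sum of its real and imaginary parts. Choose $\QQ$-linear maps $\ell_1,\dots,\ell_d\colon\QQ\Gamma\to\QQ$ that vanish on the real part and satisfy $\ell_l(i\omega_j)=\delta_{lj}$. Put $a_l=(i\ell_l,0)\in\g$ and $Z_l=Z_{a_l}$. Each $a_l$ acts by a real semisimple matrix with eigenvalues in $i\QQ$. By Lemma~\ref{lem:lift}(ii) and \eqref{eq:cramer}, at almost every $x$ each solution of \eqref{eq:lift} with $a=a_l$ satisfies
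\begin{equation}\label{eq:value}
W(x)=(\D_x\theta)^{-1}e_l\in\T_x\Lambda,
\end{equation}
where $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\textit{A point of $Q_0$ that follows a typical orbit.}
The identity $\D\theta\circ\D\Phi^t=\D\theta$ and recurrence show that the exponents on $\T\Lambda$ vanish. By Lemma~\ref{lem:exponents}, the others are negative. Fix a transitive point $x$ having all the almost-everywhere properties above. By the stable manifold theorem, we may assume that there is a $C^1$ disc through $x$, complementary to $\T_x\Lambda$, whose points are forward asymptotic to $x$.

The lowest Taylor term of $J$ at $x$ is invariant under translation by $\T_x\Lambda$. This is trivial if $r=0$. If $r\ge1$, it holds because the partial derivatives of $J$ of order $r-1$ vanish on $\Lambda$. So this term is not identically zero on the tangent space to the disc, and the disc contains a point $c\in Q_0$.

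\textit{$\Lambda$ is a manifold near $x$.}
The commuting local flows of $Z_1,\dots,Z_d$ through $c$ give a smooth map $s\mapsto c(s)$ from a closed ball about $0\in\R^d$ into $Q_0$. The maps $h_t(s)=\Phi^t(c(s))$ satisfy $\partial_lh_t=Z_l\circ h_t$.

Let $B$ be a small closed coordinate ball about $x$. Let $W_{l,x'}$ be given by $(*)$ for $a=a_l$, and put $w_l(x')=W_{l,x'}(x')$. Suppose that $y=h_t(s)\in B$, and let $x'$ be a nearest point of $\Lambda$ to $y$. By \eqref{eq:lift}, \eqref{eq:Z}, and Cramer's rule,
\[
|Z_l(y)-W_{l,x'}(y)|\le C\,\frac{|y-x'|^{k+1}}{|J(y)|}\le C'e^{(L-(k+1)\gamma)t}.
\]
Therefore $Z_l(y)-w_l(x')\to0$ as $t\to\infty$, uniformly in such $s$. In particular, for large $t$ the derivative of $h_t$ is uniformly bounded wherever $h_t$ takes values in $B$.

Choose $t_j\to\infty$ with $\Phi^{t_j}(x)\to x$. Then $h_{t_j}(0)\to x$. By the derivative bound, for large $j$ the maps $h_{t_j}$ send a fixed smaller ball into $B$ and are uniformly Lipschitz on it. A subsequence converges uniformly to a map $h$ with values in $\Lambda$, and the derivatives converge uniformly to $w_l\circ h$. So $h$ is $C^1$, $h(0)=x$, and $\D_0h$ has rank $d$ by \eqref{eq:value}. Near $x$, the set $\Lambda$ lies in a $d$-dimensional submanifold $\Sigma$. The inverse function theorem now shows that $\Lambda$ coincides with $\Sigma$ near $x$.

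\textit{$\Lambda$ is a torus.}
Let $U'\subset U$ be the set of points near which $\Lambda$ is a $d$-dimensional submanifold and $\theta$ is a local diffeomorphism. It is relatively open and invariant. It contains the dense orbit of $x$, so it is connected. Pull back the flat metric by $\theta$. The flow acts on $U'$ by isometries.

Some closed ball of radius $\rho>0$ about $x$ is compact, so the same is true about every point of its dense orbit. Hence all closed balls of radius $\rho/2$ are compact, and $U'$ is complete. The local isometry $\theta$ is therefore a covering map. Thus $U'=\R^d/\Delta$ for a subgroup $\Delta\subset2\pi\Z^d$, and the flow is translation by $t\omega$. The induced translation flow on $\R^d/\operatorname{span}\Delta$ has a point whose $\omega$-limit set is the whole space, so this space is zero. Hence $U'$ is a torus. Being compact and dense, it equals $\Lambda$.
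\end{proof}

\subsubsection{Extending the translations to the basin}
We keep $\theta$, $a_l$, and $Z_l$ from the last proof. Every point of $\Lambda$ is now transitive.

\begin{Lem}\label{lem:action}
The fields $Z_1,\dots,Z_d$ extend smoothly to $Q$. They generate an action of a $d$-torus $T$ that commutes with $\Phi$ and acts on $\Lambda$ transitively by translations.
\end{Lem}
\begin{proof}
\textit{Smooth extension.}
We have $\ord_yJ\le r$ near $\Lambda$, and hence everywhere by invariance. So $Q_0$ is dense in $Q$.

Fix $l$, and let $k$ be arbitrary. In a chart $(u,z)$ in which $\Lambda=\{z=0\}$, use $(*)$ to form the field $(u,z)\mapsto W_{(u,0)}(u,z)$. Patching with a partition of unity gives a smooth vector field $W$ on $Q$ for which $R=\D\Psi\cdot W-a_l\Psi$ has $\ord_\Lambda R>k$. Since $X\Psi=A\Psi$ and $a_l$ commutes with $A$,
\[
\D\Psi\cdot[X,W]=XR-AR,\qquad\D\Psi\cdot(\Phi^t)^*W=a_l\Psi+e^{-tA}R\circ\Phi^t.
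\]
The first identity and \eqref{eq:cramer} give $\ord_\Lambda[X,W]\ge k-r$. Also $\frac{d}{dt}(\Phi^t)^*W=(\Phi^t)^*[X,W]$.

Given $j$, take $k$ large. By Lemma~\ref{lem:decay}, $(\Phi^t)^*W$ converges in $C^j$ on compact sets, and $e^{-tA}R\circ\Phi^t\to0$. By the second identity the limit satisfies \eqref{eq:Z}, so it is a $C^j$ extension of $Z_l$. Since $Q_0$ is dense, the extension is independent of $j$. It is therefore smooth.

\textit{An action of $\R^d$.}
The extended fields commute with each other and with $X$. By \eqref{eq:value} and continuity, they are tangent to $\Lambda$ and satisfy $\D\theta(Z_l)=e_l$ there. Their flows therefore exist for times in $[-1,1]$ on a neighborhood of $\Lambda$. Conjugating by $\Phi^t$ shows that they exist for those times on all of $Q$. So the fields are complete and define an action of $\R^d$.

\textit{Periodicity.}
The eigenvalues of $a_l$ lie in $i\QQ$, and $\theta$ is a finite covering. So for some positive integer $p$, the time-$2\pi p$ map $\varphi$ of $Z_l$ fixes $\Lambda$ pointwise and satisfies $\Psi\circ\varphi=\Psi$. It remains to show that $\varphi$ has finite order.

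Fix $x\in\Lambda$ and let $k=2r+1$. The $k$-jet of $\varphi$ lies in the stabilizer of $P_x$ in $\mathcal D$, which is an algebraic group and has finitely many components. By \eqref{eq:cramer}, its Lie algebra consists of jets of order at least $r+2$. So some power $\varphi^q$ has the form $\mathrm{id}+u$ in a chart at $x$, with $\ord_xu>r$.

The equation $\Psi(y+u(y))=\Psi(y)$ gives $\ord_x(\D\Psi\cdot u)\ge2\ord_xu$. By \eqref{eq:cramer}, $\ord_xu\ge2\ord_xu-r$. This forces $u$ to be flat at $x$. Since $\varphi^q$ commutes with the flow and the orbit of $x$ is dense, $\varphi^q$ agrees with the identity to infinite order along $\Lambda$.

For any $y\in Q$, the distance from $\Phi^t(y)$ to $\Phi^t(\varphi^q(y))=\varphi^q(\Phi^t(y))$ therefore decays faster than every exponential. By Gronwall's inequality, two distinct solutions that stay in a compact set cannot approach each other so fast. Hence $\varphi^q(y)=y$.
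\end{proof}

\subsubsection{Completion of the proof}
We use a standard globalization argument \cite{LM,KR}. Suppose that a smooth map intertwines two flows and is an embedding near a global attractor of the first. Then it is an injective immersion everywhere, since any two points can be flowed into that neighborhood together. If its image contains a neighborhood of a global attractor of the second flow, then it is also onto.

\begin{proof}[Proof of Theorem~\ref{th:rigidity}]
(a)$\Rightarrow$(e). Let $T$ be the torus of Lemma~\ref{lem:action}, and put $Y=X-\sum_l\omega_lZ_l$. This field is complete, commutes with $T$, and vanishes on $\Lambda$. Fix a typical $x\in\Lambda$. Since $T$ is compact, the flows of $X$ and $Y$ have the same Lyapunov exponents at $x$. By Lemma~\ref{lem:torus}, the linearization of $Y$ at $x$ has kernel $\T_x\Lambda$ and has $n-d$ eigenvalues with negative real part.

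Let $M$ be the global strong stable manifold of $x$ for $Y$, with its intrinsic smooth structure. The point $x$ is a globally attracting hyperbolic equilibrium of $Y|_M$. The stabilizer $F\subset T$ of $x$ is finite and preserves $M$. Let $f\in F$ act on $T\times M$ by $(g,w)\mapsto(g-f,f\cdot w)$. The map
\[
(T\times M)/F\to Q,\qquad[g,w]\mapsto g\cdot w,
\]
intertwines the flow induced by the product flow with $\Phi$. It sends $(T\times\{x\})/F$ diffeomorphically onto $\Lambda$, and its derivative is invertible there. So it is a diffeomorphism between neighborhoods of the two attractors, and hence a global diffeomorphism.

(e)$\Rightarrow$(c). Let $Y$ generate the flow on $M$, and let $\mathfrak m$ be the maximal ideal of the ring of complex formal power series at its equilibrium. The eigenvalues of $Y$ on $\mathfrak m^j/\mathfrak m^{j+1}$ are sums of $j$ eigenvalues of the linearization, so their real parts tend to $-\infty$.

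Let $V_j\subset\mathfrak m/\mathfrak m^j$ be the sum of the generalized eigenspaces of $Y$ for the eigenvalues of the linearization. The projections $V_{j+1}\to V_j$ are onto, and they are bijective for large $j$. Their inverse limit is a finite-dimensional $Y$-invariant subspace of $\mathfrak m$ that maps onto $\mathfrak m/\mathfrak m^2$. By Borel's lemma and Proposition~\ref{prop:exist}, a basis of it is the Taylor series of a linearizing factor $\Psi_M$ on $M$. This factor is an immersion at the equilibrium, so it is an injective immersion of $M$.

Adjoining a basis of characters of $T$ gives a linearizing injective immersion of $T\times M$. It is an embedding on each precompact open set. By the Weierstrass approximation theorem, polynomials in its real and imaginary parts are dense in $C^\infty(T\times M,\C)$. Averaging over $F$ gives (c).

(e)$\Rightarrow$(d). The function $|\Psi_M|^2$ is proper. Indeed, it is bounded below on the boundary of a small ball about the equilibrium, the time needed to reach that boundary tends to infinity as a point leaves all compact sets, and all exponents of $\Psi_M$ have negative real part. Its average over $F$ is a proper function in $\K$.

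By (c), finitely many elements of $\K$ approximate a Whitney embedding of $Q$ closely enough to embed a neighborhood of $\Lambda$. Choose a finite-dimensional invariant subspace containing them and the proper function. A basis of it is a linearizing factor that is a proper injective immersion, and hence a proper embedding.

Each of (c) and (d) clearly implies (b).

(b)$\Rightarrow$(a). Let $q$ be the largest rank of a linearizing factor at a point of the open set in (b). Choose $q$ real elements of $\K$ whose differentials are independent on a smaller open set. On that set, every element of $\K$ is locally constant along their common level sets. These have dimension $n-q$, so (b) forces $q=n$.

Finally, if $\sigma$ contains $n$ rationally independent numbers, then $\kappa=n$ by Theorem~\ref{th:structure}(2). This is condition (a).
\end{proof}

\end{document}
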